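# The exact precision of the equivalence between minimum description length and best fit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vereshchagin and Vitányi proved that, for an $n$-bit string, minimizing the two-part code length over models of complexity at most $\alpha$ also minimizes the randomness deficiency, up to errors $O(\log n)$ in both complexity and deficiency. We remove the dependence on $n$ and determine the true error. It suffices to raise the complexity bound by a constant. The deficiency is then within $2\log\alpha+O(\log\log\alpha)$ of the optimum, and the coefficient 2 is best possible. More generally, if the bound may be raised by $s$ bits, the worst-case error for complexities up to $A$ is $2\log A-\log s\pm O(\log\log A)$. When the deficiency is conditioned on a shortest program for the model, it is $\log A-\log s\pm O(\log\log A)$. All results hold both for finite sets and for probability distributions.

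## 1. Introduction

### 1.1 Setting

Logarithms are binary. $K$ denotes prefix complexity, and $u^*$ is the first shortest program for $u$ in a fixed enumeration.

A *distribution* is a probability distribution on binary strings with finite support and rational values. We identify a nonempty finite set with the uniform distribution on it. We consider two model classes: finite sets, and all distributions. A *model for $x$* is a member $M$ of the chosen class with $M(x)>0$. Put

$$
\begin{aligned}
\Lambda(x,M)&=K(M)-\log M(x),\\
\delta(x|M)&=-\log M(x)-K(x|M),\\
\delta^*(x|M)&=-\log M(x)-K(x|M^*).
\end{aligned}
$$

Here $\Lambda$ is the two-part code length, $\delta$ is the randomness deficiency as defined in [1], and $\delta^*$ is the variant used in [2]. Let $\lambda_x(\alpha)$, $\beta_x(\alpha)$ and $\beta^*_x(\alpha)$ be the respective minima over models for $x$ with $K(M)\le\alpha$, where $\min\emptyset=\infty$. Write

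$$e_x(\alpha)=\lambda_x(\alpha)-K(x).$$

### 1.2 Previous results

The inequalities $\beta_x(\alpha)-O(1)\le e_x(\alpha)\le\beta_x(\alpha)+\alpha+O(1)$ are elementary; the first is in [2]. The central theorem of Vereshchagin and Vitányi [1, Theorem IV.8] states that, for strings of length $n$,

$$e_x\bigl(\alpha+O(\log n)\bigr)\le\beta_x(\alpha)+O(\log n). \tag{VV}$$

Thus minimum description length (MDL) selects a model of nearly best fit. Their proof allows $\log n$ to be replaced by the logarithm of the two-part code length of the best-fitting model, which is still at least $\log K(x)-O(1)$.

To my knowledge this is the best published precision. The surveys [3, 4] state the theorem with precision $O(\log n)$, and [5] extends it to several strings. Work at constant precision [6, 7] shows that minimal sufficient statistics are unstable at that scale, but does not determine the error in (VV). Vovk [8, 9] recently obtained length-free estimates for the a priori probability of objects without good models. He also showed that sets and distributions behave very differently once $O(\log n)$ terms are disallowed, so both classes need a proof here.

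The dependence on $n$ matters. Parametric models typically have complexity $O(\log n)$, and for such $\alpha$ the error in (VV) is as large as the elementary one.

### 1.3 New results

**Theorem 1 (upper bound).** There is a constant $c$ such that the following holds for either model class. Let $A\ge4$ and $1\le s\le A$ be integers, and let $M$ be a model for $x$ with $K(M)\le A$. Then there is a model $M'$ for $x$ with $K(M')\le K(M)+s+c$ and

$$
\begin{aligned}
\Lambda(x,M')-K(x)&\le\delta^*(x|M)+\log A-\log s+O(\log\log A)\\
&\le\delta(x|M)+2\log A-\log s+O(\log\log A).
\end{aligned}
$$

The hidden constants depend only on the universal machine.

**Theorem 2 (matching lower bounds).** Fix any constant $c\ge0$. For all sufficiently large $A$, all integers $1\le s\le A$, and either model class:

**(a)** There are $x$ of length at most $2A$ and $\alpha\le A$ such that $\beta^*_x(\alpha)\le O(1)$ and
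$$e_x(\alpha+s+c)\ge\log A-\log s-O(\log\log A).$$

**(b)** There are $x$ and $\alpha\le A$ such that $\beta_x(\alpha)<\infty$ and
$$e_x(\alpha+s+c)\ge\beta_x(\alpha)+2\log A-\log s-O(\log\log A).$$

Together, the theorems determine the worst-case trade-off between the error in the argument and the error in the value, up to $O(\log\log A)$. Taking $s=1$ and $A=\alpha$, and using (1) and (2) below, gives the following replacement for (VV).

**Corollary 3.** There is a constant $c$ such that, for all $x$ and $\alpha\ge4$,

$$\lambda_x(\alpha+c)-2\log\alpha-O(\log\log\alpha)\ \le\ \beta_x(\alpha)+K(x)\ \le\ \lambda_x(\alpha)+O(1).$$

Every model $M$ attaining $\lambda_x(\alpha+c)$ satisfies
$$\delta(x|M)\le\beta_x(\alpha)+2\log\alpha+O(\log\log\alpha).$$
The coefficient 2 in the first inequality cannot be lowered. For $\delta^*$ and $\beta^*$ the same statements hold with the optimal coefficient 1.

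For models of complexity $O(\log n)$, the errors in the argument and the value therefore drop from $O(\log n)$ to $O(1)$ and $O(\log\log n)$.

The result also applies to Kolmogorov's structure function $h_x(\alpha)=\min\{\log|S|:x\in S,\ K(S)\le\alpha\}$. For $\alpha\le K(x)$ we have $\lambda_x(\alpha)\le h_x(\alpha)+\alpha\le\lambda_x(\alpha)+K(\alpha)+O(1)$ by [1, Lemma IV.2]. So $h_x(\alpha)+\alpha$ may replace $\lambda_x(\alpha)$, with total error $O(\log\alpha)$.

Theorem 2(a) shows that an error expressed in terms of $n$ alone cannot be $o(\log n)$, even if the argument is shifted by $n^{0.99}$. The strings in Theorem 2(b) have length exponential in $A$. For strings of length $O(A)$, our results place the coefficient for $\delta$ between 1 and 2.

**Sources of ideas.** Lemma 4 refines the argument of [1] that covers strings lying in many simple sets. Cutting lists of low-complexity strings into blocks goes back to [2]. The case split on the running time of $x^*$ is in the spirit of the links between depth and sophistication in [3, 6, 7]. Reusing one condition at many complexity levels comes from Gács's theorem on the complexity of complexity [10], in the game form of Bauwens and Shen [11].

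## 2. Preliminaries

We use the following standard facts [12].

* **Kraft's inequality.** For each condition, $\sum 2^{-|p|}\le1$ over all halting programs $p$. In particular, at most $2^t$ of them have length at most $t$.
* **Coding theorem.** If $\mu(u|z)\ge0$ is lower semicomputable and $\sum_u\mu(u|z)\le1$ for all $z$, then $K(u|z)\le-\log\mu(u|z)+O(1)$.
* **Symmetry of information.** $K(u,v)=K(u)+K(v|u^*)+O(1)$. As conditions, $u^*$ and $(u,K(u))$ are equivalent.
* For integers $i\ge1$, we have $K(i)\le\log i+2\log\log(i+2)+O(1)$.

These facts give, for every model $M$ for $x$,

$$\Lambda(x,M)-K(x)=\delta^*(x|M)+K(M|x^*)+O(1), \tag{1}$$

$$-O(1)\le\delta(x|M)\le\delta^*(x|M)+O(1)\le\delta(x|M)+K(K(M))+O(1). \tag{2}$$

The second inequality of Theorem 1 follows from (2). By (1), the first asks us to shorten the two-part code by almost $K(M|x^*)$ bits.

To *cut a set into blocks of size $t$* means to partition it into parts of size $t$, called *complete* blocks, and at most one smaller part.

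## 3. The upper bound

### 3.1 An online covering lemma

The next lemma treats all set sizes at once and loses only a constant factor.

**Lemma 4.** There is an online algorithm with the following property. It receives nonempty finite sets $B_1,B_2,\dots$, at most $N$ in total. It outputs at most $5N$ sets, including all the $B_i$. Let
$$W(y)=\sum_{i:\,y\in B_i}\frac1{|B_i|}.$$
If $m\ge0$ is an integer and $W(y)\ge2^{1-m}$, then $y$ lies in an output set of size at most $2^m$.

*Proof.* Output each $B_i$ on arrival. For each $m\ge0$, let $W_m(y)$ be the sum of $1/|B_i|$ over the sets received so far that contain $y$ and have size at least $2^m$. Maintain a set $C_m$, initially empty.

After each arrival, check for every $m$ whether some $y\notin C_m$ has $W_m(y)\ge2^{1-m}$. Only finitely many $m$ need checking. If there is such a $y$, *flush level $m$*: take all $y'\notin C_m$ with $W_m(y')\ge2^{-m}$, cut them into blocks of size $2^m$, output the blocks, and add these strings to $C_m$.

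Suppose $W(y)\ge2^{1-m}$. Either some $B_i\ni y$ has size less than $2^m$, or $W_m(y)$ eventually equals $W(y)$ and $y$ enters $C_m$. In both cases $y$ is covered as required.

A string enters $C_m$ at most once, and only if $W(y)\ge2^{-m}$. The number of complete blocks is therefore at most
$$\sum_y\ \sum_{m:\,2^{-m}\le W(y)}2^{-m}\le2\sum_yW(y)\le2N.$$

Initially, and after each flush of level $m$, every $y\notin C_m$ has $W_m(y)<2^{-m}$. The string triggering the next flush must gain more than $2^{-m}$. So the sets of size at least $2^m$ received in the meantime satisfy $\sum 2^m/|B_i|>1$. The total number of flushes is thus at most
$$\sum_i\ \sum_{m:\,2^m\le|B_i|}\frac{2^m}{|B_i|}\le2N.$$
Each flush creates at most one incomplete block. ∎

### 3.2 Improving a model when the complexity bound is given

**Proposition 5.** There is a constant $C$ such that the following holds for either model class. Let $z=(z_0,\ell)$, where $z_0$ is a string and $\ell\ge4$ is an integer. Let $M$ be a model for $x$ with $K(M|z)\le\ell$, and assume $K(x|z)>\ell+C$. Then there is a model $M'$ for $x$ with $K(M'|z)\le\ell+O(1)$ and

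$$\ell-\log M'(x)\le\max\bigl\{K(x),\ K(M|z)-\log M(x)-K(M|x^*,z)\bigr\}+O(\log\log\ell). \tag{3}$$

*Proof.* Given $z$, dovetail all programs of length at most $\ell$ with condition $z$, together with all unconditional programs. Arrange that they halt one at a time. A conditional program $p$ *arrives* when it halts with a model $P_p$ of the chosen class as output. By Kraft's inequality,
$$\sum_{p\text{ arrives}}2^{\ell-|p|}\le2^\ell.$$
In particular, there are at most $2^\ell$ arrivals. Let $p_0$ be a shortest program for $M$ given $z$.

Each algorithm below reacts to an arrival before the dovetailing resumes, and outputs $O(2^\ell)$ models in total. Each output is determined by its ordinal number, so it has complexity at most $\ell+O(1)$ given $z$. The algorithms do not depend on $C$. We can therefore choose $C$ so large that **no output is $\{x\}$**, and also $K(x)>\ell$.

**Distributions.** At the $t$-th arrival put
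$$V_t(y)=2^{\ell-K_t(y)}+\sum_{p\text{ arrived so far}}2^{\ell-|p|}P_p(y).$$
Here $K_t(y)$ is the length of the shortest unconditional program found so far for $y$, or $\infty$ if there is none. Let $v_t(y)$ be the largest integer power of 2 not exceeding $\min\{1,V_t(y)\}$. Put $v_t(y)=0$ if $V_t(y)=0$, and $v_0=0$.

Take the strings with $v_t(y)>v_{t-1}(y)$ and give them weights $v_t(y)$. Pack them into bins of total weight at most 1, with at most one bin of weight at most $1/2$. This can be done by repeatedly merging two bins of weight at most $1/2$. Normalize each bin to a distribution and output it.

The total weight ever packed is at most $2\sum_y\sup_tV_t(y)\le2^{\ell+2}$. So there are at most $2^{\ell+3}+2^\ell$ outputs. Since $\{x\}$ is never output, $V_t(x)<1$ for all $t$. Hence, for each $t$, some output $Q$ satisfies
$$Q(x)\ge V_t(x)/2. \tag{4}$$

If $x^*$ halts before $p_0$ arrives, then $V_t(x)\ge2^{\ell-K(x)}$ at that arrival. Now (4) gives (3).

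Otherwise, let $t$ be the last arrival before $x^*$ halts. From $x^*$ and $z$ we can compute the numbers $2^{\ell-|p|}P_p(x)/V_t(x)$ for the first $t$ arriving programs, which include $p_0$. These numbers sum to at most 1. The coding theorem gives
$$K(M|x^*,z)\le K(M|z)-\ell-\log M(x)+\log V_t(x)+O(1).$$
Together with (4), this gives (3).

**Sets, step 1: reduction to a list.** When a program $p$ arrives with a set $S$, partition $S$ into at most $2^{\ell-|p|}$ nonempty pieces of size at most $\lceil|S|2^{|p|-\ell}\rceil$. This produces a list $B_1,B_2,\dots$ of at most $2^\ell$ pieces. Feed the list to the algorithm of Lemma 4.

Let $B_i$ be the piece containing $x$ that comes from $p_0$. Since $B_i\ne\{x\}$, we have $|M|2^{|p_0|-\ell}>1$, and hence
$$\log|B_i|\le\log|M|+K(M|z)-\ell+1.$$
Also $K(M|x^*,z)\le K(i|x^*,z)+O(1)$, because $i$ and $z$ determine $M$. It therefore suffices to find a set $M'\ni x$ with $K(M'|z)\le\ell+O(1)$ and

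$$\log|M'|\le\max\bigl\{K(x)-\ell,\ \log|B_i|-K(i|x^*,z)\bigr\}+O(\log\log\ell). \tag{5}$$

**Step 2: the smallest covering set.** Among the outputs of Lemma 4 that contain $x$, let $T$ be the first one of least size. Put
$$j=\lceil\log|T|\rceil\ge1,\qquad\kappa=K(j|x^*,z).$$
No output of size at most $2^{j-1}$ contains $x$, so $W(x)<2^{2-j}$.

Given $x^*$, $z$ and $j$, enumerate the weight $2^{j-2}/|B_{i'}|$ for each index $i'$ with $x\in B_{i'}$. These weights sum to less than 1. (On other inputs, stop before the sum exceeds 1.) By the coding theorem, $K(i|x^*,z,j)\le\log|B_i|-j+O(1)$. Consequently,

$$j-\kappa\le\log|B_i|-K(i|x^*,z)+O(1). \tag{6}$$

Let $b=j+\ell-K(x)$. If $b\le0$, then $M'=T$ satisfies (5). Assume $b\ge1$. Since $K(x)=|x^*|$, and since $j$ is computable from $T$,

$$\kappa\le\min\{2\log b,\ \ell\}+O(1). \tag{7}$$

In two further cases, (6) shows that $M'=T$ satisfies (5):

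* If $b\le\lceil2\log\ell\rceil$, then $\kappa=O(\log\log\ell)$ by (7).
* If $T$ is output before $x^*$ halts, then $\kappa=O(1)$. Indeed, we can simulate until $x^*$ halts and take the smallest output so far that contains $x$.

**Step 3: the remaining case.** Now $b>\lceil2\log\ell\rceil$, and $x^*$ halts before $T$ is output. Put $d=\ell$ if $b\ge\ell$, and $d=\lceil2\log\ell\rceil$ otherwise. Then $d\le b$, and $\kappa\le d+O(1)$ by (7). Given $z$, one bit specifies $d$.

Run a second algorithm. Whenever Lemma 4 outputs a set $R$, let $m=\lceil\log|R|\rceil-d$. If $m\ge0$, take all strings that have an already halted unconditional program of length at most $m+\ell$ and are not yet in a block of *type $m$*. Cut them into blocks of size $2^m$, and output these as blocks of type $m$.

There are at most $5\cdot2^\ell$ incomplete blocks. The number of complete blocks is at most
$$\sum_y\ \sum_{m\ge K(y)-\ell}2^{-m}\le2^{\ell+1}\sum_y2^{-K(y)}\le2^{\ell+1}.$$
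So each block has complexity at most $\ell+O(1)$ given $z$.

When $R=T$, we have $m=j-d\ge j-b=K(x)-\ell>0$, and $x^*$ has already halted. Thus $x$ lies in a block $M'$ of type $j-d$. Then $\log|M'|\le j-\kappa+O(1)$, and (6) gives (5). ∎

### 3.3 Proof of Theorem 1

Let $a=K(M)$. Let $r$ be the largest power of 2 not exceeding $\max\{1,s/2\}$, so that $s/4<r$ and $2r\le s+1$. Put $q=\lceil a/r\rceil\le5A/s$ and $z_0=(q,r)^*$. Since $r$ is a power of 2, we have $K(r)=O(\log\log A)$. Hence

$$|z_0|\le\log(A/s)+O(\log\log A). \tag{8}$$

From $M^*$ and $r$ we can compute $M$ and $q$. Symmetry of information therefore gives

$$|z_0|+K(M|z_0)\le K(M)+K(r)+O(1). \tag{9}$$

Put $\ell=qr+r-|z_0|+c_0$ and $z=(z_0,\ell)$. By (9) and $K(r)\le r+O(1)$, a large enough absolute constant $c_0$ ensures $K(M|z)\le\ell$ and $\ell\ge4$. Moreover, $z$ is computable from $z_0$, and

$$|z_0|+\ell\le a+s+O(1). \tag{10}$$

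In particular, $\ell=O(A)$.

Suppose first that $K(x|z)\le\ell+C$. Then $K(x)\le a+s+O(1)$ by (10). The model $M'=\{x\}$ works, because $\Lambda(x,M')=K(x)+O(1)$ and $\delta^*(x|M)\ge-O(1)$.

Otherwise, take $M'$ from Proposition 5. Then
$$K(M')\le|z_0|+\ell+O(1)\le a+s+O(1),$$
$$\Lambda(x,M')\le|z_0|+\ell-\log M'(x)+O(1).$$

If the maximum in (3) is $K(x)$, then $\Lambda(x,M')-K(x)\le|z_0|+O(\log\log A)$.

If it is the other term, use (9) and $K(M|x^*)\le|z_0|+K(M|x^*,z)+O(1)$ to obtain
$$
\begin{aligned}
\Lambda(x,M')&\le K(M)-\log M(x)-K(M|x^*)+|z_0|+O(\log\log A)\\
&=K(x)+\delta^*(x|M)+|z_0|+O(\log\log A).
\end{aligned}
$$
The last step is (1). In both cases, (8) and (2) finish the proof. ∎

## 4. The lower bound for short strings

In both lower bounds the well-fitting model is a set, while the competing two-part codes may use any distribution. Each proof therefore covers both model classes. From now on, $P_p$ is the distribution output by an unconditional program $p$, if there is one.

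Each construction traverses a finite tree in depth-first order, with children in increasing order. At certain points it *waits*: it continues a dovetailed run of all programs, with all conditions, until a specified event is observed. Programs are *discovered* only during waits. The *period* of a node lasts from entering it to leaving it. We show that some wait never ends, and this yields the required string.

*Proof of Theorem 2(a).* Let $\sigma$ be the least power of 2 with $\sigma\ge s+2\log A$. If $3\sigma>A$, then $\log(A/s)=O(\log\log A)$, and the empty string with its singleton model suffices. Otherwise, let $L$ be the largest power of 2 with $3L\sigma\le A$. Then
$$\log L\ge\log(A/s)-O(\log\log A),\qquad K(\sigma,L)=O(\log\log A).$$

Use the complete tree of depth $L$ and arity $2^{2\sigma}$. It has $N=2^{2L\sigma}$ leaves. Define
$$T_p=\{y:\ 2^{-|p|}P_p(y)\ge8/(LN)\}.$$
By Kraft's inequality,
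$$\sum_p|T_p|\le LN/8. \tag{11}$$

At each leaf, choose the first string of length $2\log N$ that has not been chosen before and lies in no $T_p$ discovered so far. Such a string exists by (11), and its length is at most $2A$.

Let $S_v$ be the set of strings chosen in the subtree of $v$. Before leaving a node $v$ of depth $k\in\{1,\dots,L\}$, wait until at least half of $S_v$ is covered by discovered sets $T_p$ with $|p|\le(2k+1)\sigma$.

Suppose all waits end, and fix $k$. There are $2^{2k\sigma}$ nodes of depth $k$, and at most $2^{(2k-1)\sigma}$ halting programs of length at most $(2k-1)\sigma$. So for at least half of these nodes, no such program is discovered during the node's period.

The set $S_v$ avoids every $T_p$ discovered before the period of $v$. Hence, for each of these nodes, at least half of $S_v$ is covered by sets $T_p$ with
$$(2k-1)\sigma<|p|\le(2k+1)\sigma.$$
The sets $S_v$ at depth $k$ are disjoint, have equal sizes, and have total size $N$. Programs in this range of lengths therefore contribute at least $N/4$ to (11). The $L$ ranges are disjoint, so the total is at least $LN/4$, a contradiction.

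Thus the wait at some node $v$, of depth $k$, never ends. More than half of $S_v$ lies outside every $T_p$ with $|p|\le(2k+1)\sigma$. By Kraft's inequality, at most half of the strings $y\in S_v$ have $K(y|S_v^*)\le\log|S_v|-1$. Choose an uncovered $x\in S_v$ with $\delta^*(x|S_v)<1$.

The construction is computable from $(\sigma,L)$. Specifying a node or a leaf gives
$$\alpha:=K(S_v)\le2k\sigma+\log L+O(\log\log A),\qquad K(x)\le\log N+O(\log\log A).$$
For large $A$, it follows that $\alpha+s+c\le(2k+1)\sigma\le A$. Since $x$ is uncovered, $\lambda_x(\alpha+s+c)>\log(LN/8)$. Therefore $e_x(\alpha+s+c)\ge\log L-O(\log\log A)$, while $\beta_x^*(\alpha)<1$. ∎

## 5. The lower bound with coefficient 2

We prove Theorem 2(b). The idea is as follows. For a string $x$ in a set $S$, the gap can be closed by a better two-part code for $x$ or by a short program for $x$ given $S$. The first response draws on one global Kraft sum, and the second on a separate Kraft sum for each $S$. We exhaust the first by placing a typical string in about $A/s$ nested sets. We exhaust the second by reusing sets at about $A$ complexity levels. Up to logarithmic factors, the product of these numbers is $A^2/s$.

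### 5.1 The tree

Put $\sigma=\lceil3\log A\rceil$ and $D=2^\sigma$. Let $L$ be the largest power of 2 with $(L+1)\sigma\le A$. Let $g$ be the least power of 2 with $(g-2)\sigma\ge s$, and put $H=L+g$. For large $A$,

$$L\ge\frac A{4\sigma},\qquad4\le g\le6s,\qquad Lg\le D,\qquad32g<D. \tag{12}$$

The construction depends only on $(\sigma,L,g)$, which has complexity $O(\log\log A)$.

The nodes are the words of length at most $H$ over $\{0,\dots,D-1\}$. A node is *marked* if its depth is between 1 and $L$ and its last letter is a positive multiple of $g$. There are $N_k=D^{k-1}(D/g-1)$ marked nodes of depth $k$. Put $w_k=g/(LD^k)$. For $1\le k\le L$,

$$D^{-H}\le w_k\le\frac1{LN_k}\le2w_k. \tag{13}$$

Let $v=uj$ be a marked node of depth $k<L$ with last letter $j$. Its *candidates* are the marked nodes $u\,i\,i'$ with $j-g\le i<j$. These have depth $k+1$, and their periods end before $v$ is entered.

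For fixed $k$, the candidate sets are nonempty, disjoint and of equal size. Together they contain all but a fraction $g/D$ of the marked nodes of depth $k+1$. The omitted nodes are those with $i\ge D-g$.

### 5.2 The construction

Put $R=D^{3H}$, and let $X$ be the set of all strings of length $(N_L+1)\log R$. Each marked node $v$ will hold a set $S_v\subseteq X$, called a *token*. New tokens are created at depth $L$ and may later be inherited by shallower nodes. The $i$-th token created has size $R^{N_L+1-i}$.

Let $v$ be marked, of depth $k$, and let $y\in S_v$.

* The string $y$ is **caught at $v$** if some program $p$ satisfies
$$|p|\le(k+g-1)\sigma\quad\text{and}\quad2^{-|p|}P_p(y)\ge256\,w_k/|S_v|.$$
* The string $y$ is **compressed at $v$** if
$$2^{-K(y|S_v)}\ge32\,D^{k-H}/L.$$

Both properties are computably enumerable. We say that they are *known* once a witnessing program has been discovered.

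On entering a node, define its *region* as follows. If the node has no marked proper ancestor, the region is $X$. Otherwise, let $v$ be its deepest marked proper ancestor. The region is $S_v$ with the strings known to be caught at $v$ removed, provided these make up at most half of $S_v$. If they make up more than half, the region is all of $S_v$.

The traversal follows three rules.

1. **At a marked node of depth $L$,** create the next token from the lexicographically first elements of the region.
2. **At a marked node of depth less than $L$,** inherit the token of the candidate with the largest *load*, defined below. Break ties by order.
3. **At a leaf,** choose the first string $x$ in the region that was not chosen at an earlier leaf. Wait until, for every marked ancestor $v$, the string $x$ is known to be caught or compressed at $v$. When the wait ends, *charge* the leaf to each marked ancestor at which $x$ is known to be compressed.

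On leaving a marked node $v$, let $f(v)$ be the fraction of the leaves below $v$ that are charged to $v$. The load of $v$ is $F(v)=f(v)$ at depth $L$. At smaller depths it is $F(v)=f(v)+F(v')$, where $v'$ is the candidate from which $v$ inherited.

All choices are possible. A region contains at least half of $X$ or of an earlier token. It is thus large enough for the next token, and it has at least $R/2>D^H$ elements.

Downward induction on depth gives two facts.

**(T1)** The token of a marked node $v$ is created at a proper descendant of the parent of $v$, no later than $v$ is entered.

**(T2)** Each token is held by at most one node of each depth. Its holders form a chain of inheritance and have disjoint periods.

**Lemma 6.** Let $v$ be marked. Let $u$ be $v$ or a descendant of $v$, with no marked node strictly below $v$ on the path to $u$, including $u$ itself. Let $Y\subseteq S_v$. Suppose that every region formed from $S_v$ during the period of $u$ is contained in $Y$. Then every string chosen in the subtree of $u$ belongs to $Y$.

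*Proof.* If $u$ is a leaf, its region is formed from $S_v$, and we are done. Otherwise, we show by induction on time that the region of every proper descendant of $u$ lies in $Y$. Such a region is formed from $S_v$ or from the token of a marked proper descendant of $u$. The first case is the hypothesis. In the second case, (T1) shows that the token was taken from an earlier region of a proper descendant of $u$. So the token lies in $Y$. ∎

Taking $u=v$ and $Y=S_v$ shows that every string chosen below $v$ belongs to $S_v$. Rule 3 is therefore well defined.

### 5.3 Some wait never ends

Suppose all waits end. Choose $k$ uniformly from $\{1,\dots,L\}$, then a uniformly random marked node $v$ of depth $k$, and then a uniformly random leaf below $v$. Let $u$ be the node of depth $k+g$ on the path to this leaf. Consider four events.

* $E_1$: one of the $g$ nodes below $v$ on the path to $u$, including $u$, is marked.
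* $E_2$: an unconditional program of length at most $(k+g-1)\sigma$ is discovered during the period of $u$.
* $E_3$: more than half of $S_v$ is caught at $v$.
* $E_4$: the leaf is charged to $v$.

**At least one event occurs.** Suppose $E_1$, $E_2$ and $E_3$ all fail. Throughout the period of $u$, the set of strings known to be caught at $v$ is then constant and makes up at most half of $S_v$. By Lemma 6, the string at the leaf avoids this set. Its wait can end only when it is known to be compressed at $v$. So $E_4$ occurs.

We now show that the four probabilities sum to less than 1.

**Event $E_1$.** The $g$ letters following $v$ are independent and uniform. Each produces a marked node with probability at most $1/g$. Hence
$$\Pr E_1\le1-(1-1/g)^g\le3/4.$$

**Event $E_2$.** For fixed $k$, the node $u$ is uniform among $N_kD^g$ nodes with disjoint periods. There are at most $D^{k+g-1}$ relevant programs, and each is discovered only once. Hence
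$$\Pr E_2\le2g/D<1/16.$$

**Event $E_3$.** For a token $S$, define
$$I(S)=\left[\frac{D^{-H}}{|S|},\ \frac{4D^H}{|S|}\right],\qquad\omega(S)=\sum_{(p,y):\ P_p(y)\in I(S)}2^{-|p|}P_p(y).$$
The sizes of distinct tokens differ by a factor of at least $R>4D^{2H}$. The intervals $I(S)$ are therefore disjoint, and Kraft's inequality gives
$$\sum_S\omega(S)\le1. \tag{14}$$

Suppose more than half of $S=S_v$ is caught at a node $v$ of depth $k$. If $p$ witnesses that $y$ is caught, then $P_p(y)\ge D^{-H}/|S|$ by (13).

There are at most $D^H$ programs of length at most $H\sigma$. Each gives probability above $4D^H/|S|$ to at most $|S|/(4D^H)$ strings. So at least $|S|/4$ caught strings $y$ have a witness $p$ with $P_p(y)\in I(S)$. Each contributes at least $256w_k/|S|$ to $\omega(S)$. Thus
$$w_k\le\omega(S)/64.$$

By (T2), the holders of $S$ have distinct depths. The numbers $w_k$ decrease geometrically, so those that are at most $\omega(S)/64$ sum to at most $\omega(S)/32$. By (13), a given node of depth $k$ is chosen with probability at most $2w_k$. Now (14) gives
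$$\Pr E_3\le2\sum_S\omega(S)/32\le1/16.$$

**Event $E_4$.** A node $v'$ of depth $k'$ holding the token $S$ has $f(v')D^{H-k'}$ leaves charged to it. Their strings contribute at least $32f(v')/L$ to $\sum_y2^{-K(y|S)}$. By (T2), different holders of $S$ have disjoint sets of leaves, and all chosen strings are distinct. Kraft's inequality therefore gives
$$F(v')\le L/32\quad\text{for every marked node }v'. \tag{15}$$

Let $\bar f_k$ and $\bar F_k$ be the averages of $f$ and $F$ over the marked nodes of depth $k$. Each node inherits from a candidate whose load is at least the average in its candidate set. These sets are disjoint, have equal size, and omit a fraction $g/D$ of the marked nodes at the next depth. Using (15) for the omitted nodes, we get
$$\bar F_k\ge\bar f_k+\bar F_{k+1}-\frac gD\cdot\frac L{32}\qquad(k<L).$$
Also $\bar F_L=\bar f_L$. Summing, and using (12) and (15),
$$\sum_{k=1}^L\bar f_k\le\bar F_1+\frac{Lg}D\cdot\frac L{32}\le\frac L{16}.$$
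Hence $\Pr E_4=\frac1L\sum_k\bar f_k\le1/16$.

The four probabilities sum to less than $3/4+3/16<1$, a contradiction.

### 5.4 Conclusion

Some wait never ends. So there are a chosen string $x$ and a marked ancestor $v$ of its leaf, of depth $k$, such that $x\in S_v$ is neither caught nor compressed at $v$.

Given the parameters, $x$ is determined by its leaf. The set $S_v$ is determined by $k$ and the index of $v$ among the $N_k$ marked nodes of that depth. Therefore
$$K(x)\le H\sigma+O(\log\log A),$$
$$\alpha:=K(S_v)\le k\sigma+\log(L/g)+O(\log\log A).$$
For large $A$ we have $\alpha+c\le(k+1)\sigma\le A$. By the choice of $g$, it follows that $\alpha+s+c\le(k+g-1)\sigma$.

Since $x$ is not caught at $v$,
$$\lambda_x(\alpha+s+c)>\log|S_v|+k\sigma+\log(L/g)-8.$$
Since $x$ is not compressed at $v$,
$$\beta_x(\alpha)\le\delta(x|S_v)<\log|S_v|-(H-k)\sigma-\log L+5.$$
Subtracting, and using the bound on $K(x)$ and (12), we obtain
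$$
\begin{aligned}
e_x(\alpha+s+c)-\beta_x(\alpha)&\ge2\log L-\log g-O(\log\log A)\\
&\ge2\log A-\log s-O(\log\log A).
\end{aligned}
$$
This proves Theorem 2(b). ∎
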